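\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathcal C}
\def\rb{\bar r}
\def\ZZ{\mathbb Z}
\def\eps{\varepsilon}

\begin{document}
\title{Polytopality, Undecidability and the Face Numbers of Flag Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Labb\'e and Nevo asked whether some flag homology sphere has a $\gamma$-vector which belongs to no flag simplicial polytope, of any dimension. We show that the answer is yes, already for PL spheres. More generally, a flag homology sphere $\Delta$ which is not a join can be turned, by suspensions and edge subdivisions, into one whose $\gamma$-vector forces $\Delta$ to occur as a link. It follows that the possible face numbers of flag homology spheres depend on the field, and that no algorithm recognizes the $f$-vectors of flag PL spheres.
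\end{abstract}

\section*{Introduction}

By the $g$-theorem and its extension to spheres \cite{Ad,PP}, simplicial spheres and simplicial polytopes have the same $f$-vectors. For flag complexes the part of the $g$-vector is played by the $\gamma$-vector of Gal \cite{Ga}. Much work has gone into inequalities for it \cite{NP,LN}, and a proof of its nonnegativity was recently announced \cite{Si}. In \cite[Problem 1]{LN} Labb\'e and Nevo asked whether there is a $\gamma$-vector of a flag homology sphere which is not the $\gamma$-vector of any flag polytope. They also raised the same question for $f$-vectors. In this paper we answer both questions positively. The closest earlier separations known to us are those of Brinkmann and Ziegler \cite{BZ}, for non-simplicial $3$-spheres and $4$-polytopes.

Our construction has a parallel in work of Constantinescu and Varbaro \cite{CV}. They consider matchings $\{a_i,b_i\}$ in which the $a_i$ are independent and $a_i$ is adjacent to $b_j$ only if $i\le j$, and call the $a_i$ a free parameter set. They show that the largest such matching can be read off from the growth of a counting function. Long matchings of this kind occur in certain pieces of flag spheres, called tails, and we show that tails can be read off from the $\gamma$-polynomial. No theorem of \cite{CV} is needed for this.\\

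The first section collects the facts about flag spheres and independence polynomials that we use. In Section 2 we construct tails. The effect of edge subdivisions on the $\gamma$-vector was used in a similar way by Aisbett \cite{Ai} and Volodin \cite{Vo}.

In Section 3 we prove that $\gamma_2\le\binom{\gamma_1-1}{2}$ for a flag homology sphere which is not a join. This refines the bound $\gamma_2\le\binom{\gamma_1}{2}$ of \cite{LN}. We also show that the spheres close to equality consist mostly of pieces of tails. The method, deleting the neighborhood of a vertex of least degree, is that of \cite{LN}. It is also standard in Ramsey theory, where the same extremal graphs occur \cite{RK}.

In Section 4 we attach two long tails near a vertex, in such a way that the $\gamma$-polynomial has two very close zeros. The positivity results of Shearer \cite{Sh} and of Scott and Sokal \cite{SS} then force the same tails in every sphere with this $\gamma$-polynomial. In the last section we do this at all vertices and recover the whole sphere. We deduce the answer to the problem of Labb\'e and Nevo and the other results stated in the abstract.

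\section{Terminology and Preliminaries}

\noindent{\large\textbf{Flag Spheres}}\\
A \emph{homology sphere} over a field is a simplicial complex in which the link of every face, including the empty one, has the homology of a sphere of its own dimension. From now on \emph{sphere} means flag homology sphere over some field, and $\{\emptyset\}$ is allowed.

We identify a sphere with its graph $G$ of \emph{non-edges}. The words adjacent, degree and connected refer to $G$. Thus faces are independent sets, and the link of a face $A$ is $G_A=G\setminus N[A]$, where $N[A]=A\cup N(A)$. The components of $G$ are the join factors, and each of them is a link. Suspension adds a component $K_2$. The \emph{pentagon} is $C_5$, and the \emph{prism} is the complement of $C_6$.

Let $n$ be the number of vertices, $d=d(G)$ the size of the facets, and $I(G;s)=\sum_A s^{|A|}$, the sum being over all faces. The polynomial $\gamma(G)=1+\gamma_1t+\gamma_2t^2+\cdots\in\ZZ[t]$ is defined by
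\begin{equation}\label{def}
I(G;s)=(1+2s)^d\,\gamma(G;t),\qquad t=\frac{s(1+s)}{(1+2s)^2}.
\end{equation}
It is multiplicative over components and $\gamma(K_2)=1$. By \cite[Section 2]{LN} we have $\gamma_1=n-2d\ge0$, and
\begin{equation}\label{low}
\gamma_1(G)-\gamma_1(G_A)=|N(A)|-|A|,\qquad \gamma_2=\binom{\gamma_1}{2}+3\gamma_1+d-|E(G)|.
\end{equation}
We set $\gamma(G_A)=0$ if $A$ is not a face. An \emph{equator} is an induced subsphere $J$ of codimension $1$. Its \emph{defect} is $\beta=\gamma_1(G)-\gamma_1(J)$, so $J$ omits $\beta+2$ vertices.

\begin{lemma}\label{basic}
Let $G$ be a sphere.
\begin{compactenum}
\item The faces contained in $N(v)$ form a nonempty connected complex. A vertex of degree $1$ lies in a component $K_2$.
\item A proper induced subsphere $J$ has codimension $k\ge1$ and omits at least $2k$ vertices. If $k=1$, these split into two nonempty sets which are completely joined in $G$. If $J$ omits two vertices, they form a component. If it omits three, then $J=G_y$ for a vertex $y$ of degree $2$.
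\item Let $N(u)=\{e,w\}$. Then $e$ and $w$ are not adjacent, and the sets $N(e)\setminus u$ and $N(w)\setminus u$ are nonempty, disjoint and completely joined. The sphere $G_{N(u)}$ is an equator of $G_u$, and $G_u$ is connected if $G$ is. For every face $A$ of $G_u$,
\begin{equation}\label{two}
\gamma(G_A)=\gamma(G_{A\cup u})+t\,\gamma(G_{A\cup N(u)}).
\end{equation}
\item Only finitely many polynomials $\gamma(G)$ have a given $\gamma_1$.
\end{compactenum}
\end{lemma}
\begin{proof}
Part 1 follows from Alexander duality; see \cite[Lemmas 2.1 and 3.2]{LN}.

In part 2, the link of a facet of $J$ has at least $2k$ vertices, all outside $J$. The two sets are given by Alexander duality. If one of them is a single vertex, its link is contained in $J$ and has the same dimension, so it equals $J$.

In part 3, a vertex lying in both sets, or a non-adjacent pair taken from the two sets, would have a link in which $u$ is isolated. Formula \eqref{two} is \cite[Lemma 3.4]{LN} if $u$ has degree $2$ in $G_A$. Otherwise $G_A$ is the suspension of $G_{A\cup u}$. The remaining assertions follow from part 1 and from the two sets being completely joined.

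For part 4 discard the components $K_2$. By \eqref{low}, all degrees lie between $2$ and $\gamma_1+1$, and a maximal set of vertices at pairwise distance at least $3$ has at most $\gamma_1$ elements. This bounds $n$.
\end{proof}

\noindent{\large\textbf{Independence Polynomials}}\\
We use a parameter $r$ and set
\[
\rb=1-r,\qquad x=r\rb=-t,\qquad q=r/\rb,\qquad \sigma=-s=\tfrac12\big(1-(1+4x)^{-1/2}\big).
\]
Thus $r^2=r+t$ and $(\rb-r)^2=1+4t$, and $\ZZ[r]$ is free over $\ZZ[t]$ with basis $1,r$. A bar denotes the involution $r\mapsto\rb$.

Let the vertices of a graph on $V$ have weights $\omega_v(r)$, with $\omega_v(0)=0$ and $\omega_v'>0$. For $U\subseteq V$ put $Z(U)=\sum_A\prod_{v\in A}(-\omega_v)$, summing over the independent sets $A\subseteq U$. Let $r_*$ be the first positive zero of $Z(V)$. We need the following facts from \cite{Sh} and \cite[Section 2]{SS}.
\begin{compactitem}
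\item[(P1)] For $r<r_*$ and $U\subseteq U'$ we have $0<Z(U')\le Z(U)$. The Taylor series of $-\log Z(U)$ in the weights converges and has nonnegative coefficients. The coefficient of a monomial depends only on the graph induced on its support.
\item[(P2)] If the graph is connected, then $Z(U)>0$ at $r_*$ for every $U\ne V$. Since $-Z(V)'=\sum_v\omega_v'Z(V\setminus N[v])$, the zero $r_*$ is simple.
\end{compactitem}
Suppose the graph is connected and $r=r_*$. Let $\pi$ be an induced path with non-adjacent ends $h,h^*$ and interior $\pi^\circ$, and put $U=V\setminus\{h,h^*\}$. Then
\begin{equation}\label{corr}
\frac{Z(V\setminus h)\,Z(V\setminus h^*)}{Z(U)^2}\ \ge\ \frac{\prod_{v\in\pi}\omega_v}{Z(\pi^\circ)^2}.
\end{equation}
Indeed, as $Z(V)=0$, the left side is the part of $-\log Z(V)$ which is linear in both $\omega_h$ and $\omega_{h^*}$. The right side is the same part of $-\log Z(\pi)$, so (P1) applies.

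The independence polynomial of the path on $k$ vertices is
\[
p_k(t)=(\rb^{\,k+2}-r^{k+2})/(\rb-r).
\]
Suppose a weighted graph contains an induced path with $M\ge3$ vertices of weight $x$, whose inner vertices have degree $2$. Delete the inner vertices, and write $Z^\flat(\omega)$ for the resulting polynomial when both ends get the weight $\omega$. Sorting independent sets by the ends they contain gives
\begin{equation}\label{path}
(\rb-r)Z=\rb^{\,M}Z^\flat(r)-r^MZ^\flat(\rb).
\end{equation}

\section{Tails and Strips}

A \emph{marked sphere} is a sphere $G$ with distinct vertices $u_1,\ldots,u_g$. Its polynomial is
\[
\Gamma(G)=\sum_{B\subseteq[g]}\gamma\big(G_{\{u_i:\,i\in B\}}\big)\prod_{i\in B}z_i\ \in\ZZ[t,z].
\]
For an induced subsphere $J$, the polynomial $\Gamma(J)$ involves only the marks lying in $J$.

Let $u$ be a vertex and $N\ge1$. Suspend $G$ with new vertices $e,e'$, and subdivide the face $\{u,e\}$. Then subdivide the face formed by $u$ and the newest vertex, until $N$ subdivisions have been made. We call the resulting sphere $\tau_u^N(G)$. As a graph, $\tau_u(G)=\tau^1_u(G)$ has new vertices $e,e',w$ and new edges $ue$, $ee'$, $e'w$ and $wy$ for $y\in N(u)$.

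\begin{lemma}\label{tau}
Let $u$ be a mark with variable $\zeta$, and write $\Gamma(G)=a+b\zeta$. If in $\tau_u^N(G)$ we unmark $u$ and mark $e'$ by $\zeta'$, the polynomial is $a+Ntb+a\zeta'$. If $N=1$ and $u$ stays marked, it is $a+tb+b\zeta+a\zeta'+b\zeta\zeta'$.
\end{lemma}
\begin{proof}
Subdividing a face $f$ with two elements preserves flagness and adds $t\gamma(G_f)$ to $\gamma$; see \cite[Lemma 2.3]{LN}. The link of $e'$ is $G$, and the link of $u$ is the suspension of $G_u$. Let $A$ be a face of other marks. Its new link is $\tau_u^N(G_A)$ if $u\in G_A$, and the suspension of $G_A$ otherwise.
\end{proof}

To attach a \emph{tail of length $k$} at $u$, we apply $\tau$ to $u$, then to the new vertex $e'$, and so on $k$ times. The mark moves to the last $e'$. By Lemma \ref{tau}, this multiplies $a-rb$ by $\rb^{\,k}$ and $a-\rb b$ by $r^k$.

\begin{definition}
A \emph{strip} in $G$ is a sequence of disjoint triples $T_i=\{e_i,e_i',w_i\}$, with edges $e_ie_i'$ and $e_i'w_i$ inside each triple and edges $e_i'e_{i+1}$, $e_iw_{i+1}$, $w_iw_{i+1}$ between consecutive triples. Only the first and the last triple may lie on further edges. The others are called \emph{inner}.
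\end{definition}

A tail is a strip. The vertices of inner triples have degree $3$ or $4$. On these triples the $e_i'$ form a free parameter set with partner set $\{e_i\}$, in the sense of \cite{CV}. The next lemma turns strips into ordinary paths.

\begin{lemma}\label{thin}
Let $T_0,\ldots,T_{M+1}$ be a strip in $G$, with $M\ge3$. For $0\le i<M$ replace the edges between $T_i$ and $T_{i+1}$ by the three edges from $e_{i+1}$ to $T_i$. Then delete $e_i'$ and $w_i$ for $1\le i<M$. In the resulting graph $\hat G$, give the weight $x$ to $e_2,\ldots,e_{M-1}$, the weight $\sigma(1-\sigma)/(1-2\sigma)$ to $e_1$, the weight $\sigma/(1-2\sigma)$ to $e_M$, and the weight $\sigma$ to all other vertices. Then
\[
I(G;-\sigma)=(1-2\sigma)^{M-1}Z(\hat G).
\]
\end{lemma}
\begin{proof}
Replace the edges in the order of increasing $i$. At step $i$ the vertices $e_{i+1}$ and $w_{i+1}$ have the same neighbors outside $T_i$. Exchanging them in all independent sets which contain $e_i$ or $w_i$ shows that $I$ does not change.

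Now sum over the choices in $\{e_i',w_i\}$. This gives the factor $1+s$ if $e_i$ is chosen, $1$ if $e_{i+1}$ is chosen, and $1+2s$ if neither is. Taking out $1+2s$ for each $i$ leaves the stated weights.
\end{proof}

\begin{lemma}\label{cut}
Let $v=e_i'$ lie in a strip with at least five triples on each side of $T_i$. Suppose that $G_v=P\sqcup R$, where $P$ contains $e_{i-1}'$ and $R$ contains $e_{i+1}'$. These two vertices have degree $2$ in $G_v$; let $P^-$ and $R^-$ be their links in $P$ and $R$. Then
\[
\gamma(G)=\gamma(P)\gamma(R)+t\gamma(P^-)\gamma(R)+t\gamma(P)\gamma(R^-).
\]
Equivalently, with $Z_P=\gamma(P)-r\gamma(P^-)$ and $Z_R=\gamma(R)-r\gamma(R^-)$,
\[
(\rb-r)\gamma(G)=\rb^{\,2}Z_PZ_R-r^2\bar Z_P\bar Z_R.
\]
The same holds for $\Gamma$ if all marks have degree $2$.
\end{lemma}
\begin{proof}
The proof of Lemma \ref{thin} applies to $P$, $R$, $P^-$ and $R^-$. It turns them into the parts of $\hat G$ lying before $e_i$, after $e_{i+1}$, before $e_{i-1}$ and after $e_{i+2}$, respectively. Sorting the independent sets of $\hat G$ by their intersection with $\{e_i,e_{i+1}\}$ gives
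\[
I(G)=(1+2s)I(P)I(R)+s(1+s)\big(I(P^-)I(R)+I(P)I(R^-)\big).
\]
Now use \eqref{def}. Marks of degree $2$ do not lie in inner triples, so the same computation applies in the link of any face of marks.
\end{proof}

\section{Spheres with Large $\gamma_2$}

The \emph{excess} of a connected sphere $G\ne K_2$ is
\[
\eps(G)=\binom{\gamma_1-1}{2}-\gamma_2=|E(G)|-4n+7d+1.
\]
An \emph{extension} of $G$ is a sphere $\tau_y(G)$, where $y$ has degree $2$. It has the same excess as $G$. The aim of this section is the following theorem.

\begin{thm}\label{excess}
Let $G\ne K_2$ be a connected sphere.
\begin{compactenum}
\item $\eps(G)\ge0$.
\item If $\eps(G)=0$, then $\gamma(G)=p_k$ for some $k\ge1$. Moreover, $G$ is the prism or has at least four vertices of degree $2$.
\item For every $m$ there is a $\kappa$ with the following property. If $\eps(G)$ and all degrees are at most $m$, then at most $\kappa$ disjoint strips cover all but at most $\kappa$ vertices of $G$.
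\end{compactenum}
\end{thm}

We need two lemmas.

\begin{lemma}\label{ext}
A sphere obtained from $Q$ by repeated extensions is isomorphic to $Q$ with tails attached at pairwise non-adjacent vertices of degree $2$.
\end{lemma}
\begin{proof}
Tails at non-adjacent vertices commute. In $Q$ with such tails, a vertex of degree $2$ is either a vertex of $Q$ where a further tail may be attached, or one of the vertices $e,e'$ in the last triple of a tail. The last two choices are equivalent, because exchanging $e$ with $e'$ and $u$ with $w$ is an automorphism of any $\tau_u(G)$.
\end{proof}

\begin{lemma}\label{cases}
Let $G\ne K_2$ be a connected sphere, and assume parts 1 and 2 of Theorem \ref{excess} for spheres with fewer vertices. Then one of the following holds:
\begin{compactitem}
\item[(a)] $G$ is an extension of a connected sphere;
\item[(b)] $G$ is the pentagon or the prism;
\item[(c)] $n\le15\,\eps(G)$;
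\item[(d)] $\eps(G)\ge1$, and for some $v$ every component of $G_v$ other than $K_2$ has smaller excess than $G$.
\end{compactitem}
\end{lemma}
\begin{proof}
If $d=2$, the complex is a polygon and $\eps=\binom{n-5}{2}$, so (b) or (c) holds. Assume $d\ge3$.

Let $v$ have the least degree $k$; then $k\ge2$. Let $i$ be the number of edges inside $N(v)$, and $o$ the number of edges between $N(v)$ and $G_v$. Let $c$ be the number of components of $G_v$ other than $K_2$. Subtracting their excesses from $\eps(G)$ leaves
\[
\theta=i+o-3k+4-c.
\]
Case (d) holds if $\theta\ge1$. It also holds if $\theta=0$ and two components have positive excess. By the choice of $v$ and Lemma \ref{basic}.1,
\[
2i+o\ge k(k-1),\qquad i\le\tbinom{k-1}{2},\qquad\text{hence}\quad o\ge2(k-1).
\]

For a component $C\ne K_2$ of $G_v$, let $T_C$ be the set of its vertices with a neighbor in $N(v)$. Extend one such neighbor to a maximal independent set $A$ of $G\setminus C$. Then $G_A$ is a proper induced subsphere of $C$ which omits only vertices of $T_C$. By Lemma \ref{basic}, $|T_C|\ge3$. If equality holds, then $T_C$ is the closed neighborhood in $C$ of a vertex of degree $2$, so it is not a triangle and $C$ is not the prism. In particular $c\le o/3$.

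\emph{Case 1: the faces in $N(v)$ form a tree.} This means $i=\binom{k-1}{2}$, and includes the case $k=2$. For each edge $f$ of the tree, $G_f$ is an equator of $G_v$. The non-neighbors in $N(v)$ of a vertex $y\in G_v$ form a subtree, by Lemma \ref{basic}.1 applied in $G_y$. So the number of neighbors of $y$ in $N(v)$ is the number of $f$ with $y\notin G_f$.

Let $a$ be a leaf of the tree and $\{a,b\}$ its edge. A neighbor $y$ of $b$ in $G_a$ lies in $G_v$, and its subtree is $\{a\}$. Hence every $G_f$ omits $y$. The vertices omitted by an equator induce a connected graph, and every component of $G_v$ contains such a vertex. So $G_v$ is connected, $c=1$, and each $G_f$ omits at least three vertices. Therefore $o\ge3(k-1)$ and $\theta\ge\binom{k-1}{2}$. If $\theta=0$, then $k=2$ and $o=3$, and (a) holds by Lemma \ref{basic}.2.

\emph{Case 2: $k\ge5$.} Here $\theta\ge\binom k2+o/6-3k+4>0$.

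\emph{Case 3: $k=4$ and $i\le2$.} Here $o\ge12-2i$, so $\theta\ge i+o-\lfloor o/3\rfloor-8\ge0$. If $\theta=0$, then $c=\lfloor o/3\rfloor\ge2$. A component of excess $0$ would receive at least six edges from $N(v)$, because all degrees in $G$ are at least $4$. This would give $o\ge3c+3$. So all $c$ components have positive excess.

\emph{Case 4: $k=3$.} If $G$ is cubic and triangle-free, then $d\ge(11n-4)/30$. This is the bound of Fraughnaugh and Locke \cite{FL} for the independence number of connected triangle-free graphs of maximum degree $3$. It gives $\eps\ge(n+1)/15$, which is (c).

Otherwise we can choose $v$ in a triangle, which is Case 1, or with $i=0$ and $o\ge7$. Then $\theta=o-5-c\ge0$. Equality means that $o=7$ and that $G_v$ has exactly two components $C,C'$, neither of them $K_2$. Suppose $\eps(C)=0$. Then $|T_C|\ge4$. Hence $|T_{C'}|=3$, and each vertex of $T_C\cup T_{C'}$ has exactly one neighbor in $N(v)=\{a,b,b'\}$.

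Suppose $y\in C$ is adjacent to $a$, and $b$ has a neighbor in $C'$. Apply Lemma \ref{basic}.3 to $v$ in $G_y$. It shows that $b'$ also has neighbors in $C'$, and that they are adjacent to all neighbors of $b$ in $C'$. The same holds with the roles of the vertices, or of the components, exchanged. Each of $a,b,b'$ has a neighbor in $C\cup C'$, so the rule applies to some pair. Repeating it shows that all three have neighbors in both components, and that $T_{C'}$ is a triangle. This is a contradiction, so both components have positive excess.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}]
Part 1 follows from Lemma \ref{cases} by induction on $n$. If $\eps(G)=0$, only (a) and (b) can occur. So by Lemma \ref{ext}, $G$ is the prism or a pentagon with at most two tails. The prism has $\gamma=p_2$. The pentagon with two non-adjacent marks has the polynomial $1+t+\zeta+\zeta'+\zeta\zeta'$. Lemma \ref{tau} now gives part 2.

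For part 3 we fix the degree bound and use induction on the excess. Undo extensions as long as possible, reaching a sphere $Q$. In cases (b) and (c), $Q$ has bounded size. In case (d), induction applies to the boundedly many components of $Q_v$. Putting back $N[v]$ adds boundedly many edges, and each of them splits at most one strip. So $Q$ has a cover as required. Inner triples contain no vertex of degree $2$. Hence by Lemma \ref{ext}, $G$ arises from $Q$ by attaching boundedly many tails.
\end{proof}

\section{Recovering a Vertex from the $\gamma$-Polynomial}

Fix a class $\C$ of spheres over one field, closed under isomorphisms, links and joins. A polynomial is \emph{realizable} if it is the polynomial of a marked sphere in $\C$. A sphere is \emph{well marked} if its marks have degree $2$ and pairwise disjoint closed neighborhoods. By \eqref{low}, this depends only on its polynomial.

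Let $G$ be well marked by $u_1,\ldots,u_g,u$, with polynomial $a+b\zeta$. It need not lie in $\C$. Apply $\tau_u$, and attach tails of length $L$ at $u$ and at the new vertex $e'$. Then apply $\tau^N$ at the ends of both tails. The result, marked by $u_1,\ldots,u_g$, is well marked. We denote it by $G(N,L)$ and say that it has a \emph{fork} at $u$.

\begin{prop}\label{fork}
If the polynomial of $G(N,L)$ is realizable for all $N$ and $L$, then so is $a+b\zeta$.
\end{prop}

The following lemma says that the end of a tail is felt at any distance.

\begin{lemma}\label{branch}
There is an absolute constant $\sigma_*>0$ with the following property. Let $y$ have degree $2$ in a sphere $R$, and let the equator $R_{N(y)}$ of $R_y$ have defect $\beta\ge2$. If $0<\sigma<\sigma_*$ and $r$ is below the first positive zero of $\gamma(R)$, then
\[
\gamma(R_y)/\gamma(R)\ge \exp(\sigma^2/2)/\rb.
\]
\end{lemma}
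\begin{proof}
By \eqref{two}, the ratio has the expansion $1+x+(\beta+1)x^2+\cdots$, while $1/\rb=1+x+2x^2+\cdots$. By \eqref{def} the ratio equals $(1-2\sigma)I(R_y)/I(R)$. By (P1), $\log(I(R_y)/I(R))=\sum c_j\sigma^j$ with $c_j\ge0$. Write $-\log(\rb(1-2\sigma))=\sum c_j^0\sigma^j$. Then $c_1=c_1^0$ and $c_2=c_2^0+\beta-1$. So the logarithm of $\rb\,\gamma(R_y)/\gamma(R)$ is at least $\sigma^2-\sum_{j\ge3}|c_j^0|\sigma^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fork}]
Let $D_k(\zeta)$ be the polynomial obtained when the two tails have length $k$ and both ends are marked by the same variable $\zeta$. By Lemma \ref{tau}, $D_0=a+tb+(a+b)\zeta+b\zeta^2$. Moreover,
\begin{equation}\label{rec}
D_k=A+B\zeta+C\zeta^2\ \Longrightarrow\ D_{k+1}=(A+tB+t^2C)+(2A+tB)\zeta+A\zeta^2.
\end{equation}
So the discriminant of $D_k$ is $t^{2k}\Theta$, where $\Theta=(a-b)^2-4tb^2$. At $z=0$ we have $\Theta=-4t+O(t^2)$, so this discriminant is not a square.

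The quadratic $D_k$ is determined by the three expressions
\[
D_k^+=D_k(-r)=\rb^{\,2k+1}(a-2rb),\qquad D_k^0=2A-B-2tC=(r\rb)^k(a-b),
\]
and $D_k^-=\overline{D_k^+}$. If the two ends have separate variables, $D_k^0$ is the sum of the values at $(-r,-\rb)$ and $(-\rb,-r)$. Applying $\tau^N$ at a mark and unmarking substitutes $Nt$ for its variable. Put $Y=1-Nr$, so that $Nt+\rb=\rb Y$. Interpolation at $-r$ and $-\rb$ shows that the polynomial $F_L$ of $G(N,L)$ satisfies
\begin{equation}\label{F}
(1+4t)F_L=\rb^{\,2}Y^2D_L^+-r\rb\,Y\bar YD_L^0+r^2\bar Y^2D_L^-.
\end{equation}

Fix $N$ such that $N-1$ is prime and $N$ is large in terms of $a$, $b$ and $\sigma_*$. In particular, at $z=0$ the polynomials $b$, $a-2rb$ and $a-2\rb b$ have no zero in the disc $|r|\le2/N$. A further condition on $N$ appears in Step 6. Put $r_0=1/N$, and let the index $0$ denote values at $r_0$. Put $\delta=q_0^L$.

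Let $H\in\C$ be a marked sphere with polynomial $F_L$; its marks have degree $2$. We let $L\to\infty$ and pass to subsequences freely. Constants may depend on $N$, but not on $L$. In Steps 1--5 we set $z=0$.

\medskip
\emph{Step 1: two close zeros.} On the disc $|r|\le2/N$, the function $(1+4t)F_L/\rb^{\,2L+3}$ converges uniformly to $Y^2(a-2rb)$. So $F_L$ has exactly two zeros $r_1,r_2$ there.

Substitute $r=r_0+\delta\xi$ in this function and divide by $\delta^2$. The limit is a quadratic in $\xi$ with rational coefficients. By \eqref{F} its discriminant is $\Theta(t_0)>0$ times a nonzero rational square. Since $t_0=-(N-1)/N^2$, the prime $N-1$ occurs exactly once in $\Theta(t_0)$, and it does not occur in $1+4x_0$. So the zeros are real, say $r_1<r_2$, and
\begin{equation}\label{irr}
(r_j-r_0)/\delta\ \longrightarrow\ \rho_j\notin\mathbb F:=\mathbb Q(\sigma_0)\qquad(j=1,2).
\end{equation}

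\medskip
\emph{Step 2: strips.} Apply (P1) to $H$ at $r=r_0/2$. For a vertex $v$ of degree $k$ we get $0<I(H)/I(H\setminus v)\le1-\sigma(1-\sigma)^{-k}$. So the degrees are bounded.

The quantity $\binom{\gamma_1}{2}-\gamma_2-\gamma_1$ is additive on products of power series, and it vanishes on $\rb=1+t-t^2+\cdots$. By \eqref{F} it is therefore independent of $L$ for $F_L$, when $L\ge2$. Hence $\sum(\eps(C)-1)$ is constant, where $C$ runs over the components of $H$ other than $K_2$.

We have $\deg F_L\le L+O(1)$, and $F_L(t_0)$ is a nonzero constant times $N^{-2L}$. So the nonzero integer $N^{2\deg F_L}F_L(t_0)$ is bounded. It is the product of the corresponding integers of the components. A component with $\gamma=p_k$ contributes at least
\[
N^kp_k(t_0)=\frac{(N-1)^{k+2}-1}{N(N-2)}>1.
\]
By Theorem \ref{excess}, boundedly many components have excess $0$. Thus all components have bounded excess.

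Let $C$ be the component with $\gamma(C)=0$ at $r_1$. By Theorem \ref{excess} we may assume that $C$ consists of a fixed graph and of strips whose lengths $M_j$ tend to infinity. Put $M=\sum M_j$. The inner vertices $e_i'$ are independent, so $d(C)\ge M-O(1)$. Applying \eqref{low} to every third $w_i$ gives $\gamma_1(C)\ge M-O(1)$. As $C$ has $3M+O(1)$ vertices, we may assume that $d(C)-M$ is constant. Also $M\le\gamma_1(H)+O(1)=2L+O(1)$.

Apply Lemma \ref{thin} to all strips, obtaining a connected weighted graph $\hat C$ with long paths. Then apply \eqref{path} to these paths. We get
\begin{equation}\label{lac}
\gamma(C)/\rb^{\,M}=\sum_B\varphi_B(r)\,q^{M(B)},\qquad M(B)=\sum_{j\in B}M_j,
\end{equation}
where $B$ runs over the sets of strips. The $\varphi_B$ are fixed rational functions of $r$ and $\sigma$ over $\mathbb Q$, analytic on the disc. Let $W$ be the fixed graph obtained from $\hat C$ by deleting the interiors of the long paths and giving their ends the weight $r$. Up to a factor without zeros on the disc, $\varphi_\emptyset=Z(W)$.

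\medskip
\emph{Step 3: $\gamma(C)$ vanishes also at $r_2$.} Otherwise $\varphi_\emptyset$, the limit of \eqref{lac}, has a simple zero at $r_0$. Expanding \eqref{lac} at $r_0$ and using \eqref{irr}, we find
\[
\sum_B\varphi_B(r_0)\,q_0^{M(B)-L}\ \longrightarrow\ -\rho_1\varphi_\emptyset'(r_0)\notin\mathbb F.
\]
We may assume that all exponents, and all their differences, are constant or tend to $\pm\infty$. Group together the terms whose exponents differ by a constant. A group with exponents tending to $-\infty$ must have sum zero, since otherwise the whole sum is unbounded. A group with exponents tending to $+\infty$ tends to zero. What remains is a constant in $\mathbb F$, a contradiction.

\medskip
\emph{Step 4: the strips lie in a row.} By Step 3, $Z(W)$ has a double zero at $r_0$ and no other zero in the disc. By (P2), exactly two components $W_1,W_2$ of $W$ vanish at $r_0$. Choose $h\in W_1$ and $h^*\in W_2$ which are not ends of long paths. We evaluate at $r_1$.

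By (P2) and \eqref{path}, $Z(\hat C\setminus\{h,h^*\})\ge c\,\rb^{\,M}$ for some constant $c>0$. The functions $Z(\hat C)/\rb^{\,M}$ converge uniformly and have two zeros at distance $O(\delta)$. Hence $Z(\hat C)'=O(\delta\rb^{\,M})$. By (P1) and the formula in (P2),
\[
Z(\hat C\setminus h)\le Z(\hat C\setminus N[h])=O(\delta\rb^{\,M}),
\]
and the same holds for $h^*$. So the left side of \eqref{corr} is $O(\delta^2)$.

Let $\pi$ be a shortest path from $h$ to $h^*$, of length $\lambda$. All but boundedly many of its vertices have weight $x$, so $Z(\pi^\circ)=O(\rb^{\,\lambda})$. Thus the right side of \eqref{corr} is at least a constant times $q^\lambda$. As $q=q_0+O(\delta)$ and $\lambda=O(L)$, we get $\lambda\ge2L-O(1)$.

Since $M\le2L+O(1)$, the path $\pi$ runs through all the long paths. Being shortest, it never returns to a component of $W$. Hence the components of $W$ form a row from $W_1$ to $W_2$, with one strip between consecutive ones. Moreover $M=2L+O(1)$.

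\medskip
\emph{Step 5: two tails of length $L-O(1)$.} Cut the first strip as in Lemma \ref{cut}, at a vertex $v$ at fixed distance from $W_1$. Write $C_v=P\sqcup R$, where $P$ is the fixed part on the side of $W_1$. Moving the end of the long path only multiplies $Z(W_1)$ by a power of $\rb$. So we may assume that $W_1$ consists of the part of $\hat C$ corresponding to $P$ and of one end. Then at $r_0$ we have $Z_P=0$, and $\gamma(P)>0$ by (P2). At $r_1$ this gives $x\gamma(P^-)/\gamma(P)=\rb+O(\delta)$. Since $\gamma(C)=0$ there, Lemma \ref{cut} yields
\[
\gamma(R^-)/\gamma(R)=1/\rb+O(\delta).
\]

Put $R^0=R$, and let $y_0$ be its vertex with link $R^-$. Given $y_j$ of degree $2$ in $R^j$, let $R^{j+1}$ be its link. If the equator $(R^j)_{N(y_j)}$ of $R^{j+1}$ has defect $1$, it is the link of a vertex $y_{j+1}$ of degree $2$. In that case $R^j=\tau_{y_{j+1}}(R^{j+1})$, and we continue. We call this process \emph{peeling}. All $R^j$ are connected, so defect $0$ means that $R^j$ is the pentagon. This is impossible for $j\le L$, as $\gamma_1(R^j)\ge L-O(1)$.

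Suppose that peeling stops at some $j\le L$, necessarily with defect at least $2$. Put $\mu_i=\gamma(R^{i+1})/\gamma(R^i)$, evaluated at $r_1$. By (P2) and Lemma \ref{branch}, $\mu_j-1/\rb$ is at least a positive constant. By \eqref{two} we have $\mu_i=1/(1-x\mu_{i+1})$ for $i<j$. Hence, by descending induction,
\[
\mu_i-1/\rb=\mu_i\,r\,(\mu_{i+1}-1/\rb)\ge q\,(\mu_{i+1}-1/\rb)>0.
\]
As $\mu_0-1/\rb=O(\delta)$, we conclude that $j\ge L-O(1)$.

The same holds at a vertex $v^*$ near $W_2$, with a part $P^*$. The distance between $v$ and $v^*$ is at least $2L-O(1)$. So the two tails are disjoint and non-adjacent once we shorten them by a constant. Thus $H_{\{v,v^*\}}$ is the disjoint union of $P$, $P^*$ and a sphere $S$ with two tails of length $L-O(1)$, attached at vertices $y,y^*$ of degree $2$. We include the other components of $H$ in $S$. The sphere $S$ is a link of $H$, and $\gamma_1(S)$ is bounded.

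\medskip
\emph{Step 6: the far ends.} We now restore the variables $z$. Every vertex removed by peeling has degree at least $3$ in $H$, so it is not a mark.

Peel $P$ as far as possible. If this ended at a pentagon, $Z_P$ would be a power of $\rb$ at $z=0$, whereas it vanishes at $r_0$. So it ends with a sphere $Q_1$ and an equator $J_1$ of defect $\beta\ge2$. Put $b_1=\Gamma(J_1)$ and $Z_1=\Gamma(Q_1)-rb_1$. Then $Z_P$ is $Z_1$ times a power of $\rb$. Define $J_2$, $b_2$ and $Z_2$ from $P^*$ in the same way.

Mark $y$ and $y^*$ in $S$. Let $S^{\pm\pm}$ be the values of $\Gamma(S)$ when their variables are $-r$ (sign $+$) or $-\rb$ (sign $-$). Apply Lemma \ref{cut} twice, and shorten the tails so that the exponents on the two sides agree. For some constant $k\ge1$ and $m=L-k$ we get
\[
(1+4t)F_L=\rb^{\,2m}Z_1Z_2S^{++}-(r\rb)^m\big(\bar Z_1Z_2S^{-+}+Z_1\bar Z_2S^{+-}\big)+r^{2m}\bar Z_1\bar Z_2S^{--}.
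\]
By Lemma \ref{basic}.4 the coefficients have bounded degree. Compare with \eqref{F} modulo $r^m$, and then modulo $\rb^{\,m}$. For large $L$ this gives
\begin{equation}\label{three}
\begin{gathered}
Z_1Z_2S^{++}=\rb^{\,2}Y^2D_k^+,\qquad \bar Z_1\bar Z_2S^{--}=r^2\bar Y^2D_k^-,\\
\bar Z_1Z_2S^{-+}+Z_1\bar Z_2S^{+-}=r\rb\,Y\bar YD_k^0.
\end{gathered}
\end{equation}

Both $Z_1$ and $Z_2$ vanish at $(r,z)=(r_0,0)$, and $D_k^+$ does not. Hence $Z_1=Y\rb^{\,e}\psi$, where $\psi$ divides $a-2rb$ in $\ZZ[r,z]$ and has constant term $1$. There are finitely many such $\psi$, independently of $N$.

At $z=0$ write $Z_1=Y\rb^{\,e'}\psi_0$ with $\psi_0(1)\ne0$ and $e'\ge e$. From the definition of $Z_1$, at $z=0$,
\[
Z_1=1-(\gamma_1(Q_1)+1)r+O(r^2),\qquad \bar Z_1=(1-\beta)r+O(r^2).
\]
The second expansion gives $e'=1$ and $\beta-1=(N-1)\psi_0(1)$, so $\beta\ge N$. The first gives $\gamma_1(Q_1)=N-\psi_0'(0)$. Thus $\gamma_1(J_1)\le-\psi_0'(0)$. By Lemma \ref{basic}.4, $b_1$ lies in a finite set independent of $N$. So does $\rb^{\,e}\psi$, since $e\le1$.

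Write $\rb^{\,e}\psi=\alpha-r\alpha'$ with $\alpha,\alpha'\in\ZZ[t,z]$. Comparing the coefficients of $r$ over $\ZZ[t,z]$ in $Z_1=Y(\alpha-r\alpha')$, we find
\[
b_1=\alpha'+N(\alpha-\alpha').
\]
If $N$ was chosen large enough, this forces $\alpha=\alpha'=b_1$. Hence $Z_1=\rb Yb_1$, and likewise $Z_2=\rb Yb_2$. Now \eqref{three} says that $S\sqcup J_1\sqcup J_2$ has the polynomial $D_k$ when $y$ and $y^*$ are both marked by $\zeta$. This sphere is a join of links of $H$, so it lies in $\C$.

\medskip
\emph{Step 7: back to the vertex.} Suppose that a sphere $S\in\C$ has the polynomial $D_k$ with $k\ge1$, the variable $\zeta$ being carried by two vertices $y,y^*$ of degree $2$. The coefficient of $\zeta^2$ and \eqref{low} show that $N[y]$ and $N[y^*]$ are disjoint and contain no other mark. Put $S'=S_{\{y,y^*\}}$. It has the equators $J=S_{N(y)\cup y^*}$ and $J^*=S_{y\cup N(y^*)}$. By \eqref{two} and \eqref{rec},
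\[
D_{k-1}=\Gamma(S')+\big(\Gamma(J)+\Gamma(J^*)\big)\zeta+\Gamma\big(S_{N(y)\cup N(y^*)}\big)\zeta^2.
\]
The last coefficient is nonzero and involves every $z_i$. So $N(y)\cup N(y^*)$ is a face. Its link is $J\cap J^*$, and this contains all the $u_i$. From the linear terms, $\gamma_1(J\cap J^*)=\gamma_1(S')-2$. Also, the defects of $J$ and $J^*$ add up to $2$ if $k\ge2$, and to $3$ if $k=1$.

Neither defect is $0$. Indeed, if $J$ had defect $0$, then $S'$ would be the suspension of $J$, and $J^*$ that of $J\cap J^*$. The discriminant of $D_{k-1}$ at $z=0$ would then be a square.

If $k\ge2$, both defects are $1$, so $J$ and $J^*$ are the links of two vertices of degree $2$ in $S'$. Their closed neighborhoods are disjoint, because $J\cap J^*$ omits six vertices. So $S'$ has the polynomial $D_{k-1}$, and we repeat the argument.

If $k=1$, we may assume that $J$ has defect $2$ and $J^*$ has defect $1$. Then $J$ is the suspension of $J\cap J^*$. Thus $\Gamma(J)=\Gamma(J\cap J^*)=b$, and so $\Gamma(J^*)=a$. Finally, $J\cap J^*$ is an equator of defect $1$ in $J^*$, hence the link of a vertex. Marking this vertex, $J^*\in\C$ realizes $a+b\zeta$.
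\end{proof}

\section{Spheres and Polytopes}

We are ready for the main result.

\begin{thm}\label{main}
Let $\C$ be a class of flag homology spheres over a field, closed under isomorphisms, links and joins. Let $\Delta\notin\C$ be a flag homology sphere over any field. Then some sphere obtained from $\Delta$ by suspensions and edge subdivisions has a $\gamma$-vector which belongs to no member of $\C$.
\end{thm}
\begin{proof}
Suppose that all these $\gamma$-vectors occur in $\C$. We will show that $\Delta\in\C$. Let $G$ be the graph of $\Delta$, on the vertex set $[n]$. Apply $\tau_v$ for each $v\in[n]$, and mark the new vertex $e'$ by $z_v$. By Lemma \ref{tau} we get a well marked sphere with polynomial
\begin{equation}\label{dagger}
\sum_{A\in\Delta}t^{|A|}\gamma(G_A)\prod_{v\notin A}(1+z_v).
\end{equation}
Keep the first $j$ marks and attach arbitrary forks at the others. We claim that the resulting polynomial is realizable. For $j=0$ this is our assumption, and Proposition \ref{fork} leads from $j-1$ to $j$. So \eqref{dagger} is the polynomial of some $H\in\C$, well marked by vertices $u_v$. In particular $\gamma_1(H)=\gamma_1(G)+n$.

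Put $E_v=N(u_v)$. Applying \eqref{two} repeatedly and then using \eqref{dagger}, we get for $v\ne v'$
\begin{align*}
t^2\gamma(H_{E_v\cup E_{v'}})&=\gamma(H)-\gamma(H_{u_v})-\gamma(H_{u_{v'}})+\gamma(H_{\{u_v,u_{v'}\}})\\
&=\sum_{A\in\Delta,\ A\supseteq\{v,v'\}}t^{|A|}\gamma(G_A).
\end{align*}
So there is an edge between $E_v$ and $E_{v'}$ exactly when $v$ and $v'$ are adjacent in $G$. By Lemma \ref{basic}.3 this edge is unique.

Let $v',v''$ be non-adjacent neighbors of $v$. The edges from $E_v$ to $E_{v'}$ and to $E_{v''}$ start at the same vertex of $E_v$, since otherwise their other ends would be adjacent. By Lemma \ref{basic}.1, all edges from $E_v$ to the other sets therefore start at one vertex $w_v$. Write $E_v=\{w_v,e_v\}$. The vertices $w_v$ induce a copy of $G$. The set $X=\{e_v:v\in[n]\}$ is independent, and $H_X$ contains this copy.

In the link of $X\setminus e_v$ the vertex $u_v$ still has degree $2$. So $e_v$ has a neighbor other than $u_v$ which is adjacent to no other element of $X$. Hence $|N(X)|\ge2n$, and \eqref{low} gives $\gamma_1(H_X)\le\gamma_1(G)$.

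Put $k=d(H_X)-d(G)$. The last inequality says that $H_X$ has at most $2k$ vertices outside $G$. On the other hand, the link in $H_X$ of any facet of $G$ has at least $2k$ vertices, all outside $G$. So no vertex outside $G$ is adjacent to a vertex of $G$. Thus $G$ is a union of components of $H_X$, and it is a link of $H$.
\end{proof}

\begin{corollary}
Fix a field, and let $\Delta$ be a flag homology sphere which is not a join. There is a sphere $\hat\Delta$, obtained from $\Delta$ by suspensions and edge subdivisions, such that every flag homology sphere over this field with the $\gamma$-vector of $\hat\Delta$ has a link isomorphic to $\Delta$.
\end{corollary}
\begin{proof}
The spheres with no link isomorphic to $\Delta$ form a class closed under links and joins.
\end{proof}

The first part of the next corollary answers the problem of Labb\'e and Nevo.

\begin{corollary}
\begin{compactenum}
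\item There is a flag PL sphere whose $\gamma$-vector is not that of any flag simplicial polytope, nor even of any shellable flag sphere.
\item There is a flag triangulation of a topological sphere whose $\gamma$-vector is not that of any flag PL sphere.
\item For each prime $p$ there is a flag homology sphere over $\mathbb Q$ whose $\gamma$-vector is not that of any flag homology sphere over $\mathbb F_p$.
\end{compactenum}
The same statements hold for $f$-vectors.
\end{corollary}
\begin{proof}
Shellable flag spheres, flag PL spheres and flag homology spheres over $\mathbb F_p$ form classes closed under links and joins. Boundaries of polytopes are shellable \cite{BM}. We apply Theorem \ref{main} to the barycentric subdivision $\Delta$ of a suitable $3$-manifold.

For part 1, take a $3$-sphere whose barycentric subdivision is not shellable; such spheres exist by \cite{Li,EH}. For part 2, take the Poincar\'e homology sphere. After two further suspensions, which do not change $\gamma$, the resulting complex is a topological sphere by the double suspension theorem \cite{Ca}. For part 3, take the lens space $L(p,1)$. The last statement holds because the $f$-vector determines the $\gamma$-vector.
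\end{proof}

The $g$-theorem describes the $f$-vectors of PL spheres by explicit conditions. No such description can exist in the flag case.

\begin{corollary}
No algorithm decides whether an integer vector is the $f$-vector of a flag PL sphere. The same holds for $\gamma$-vectors.
\end{corollary}
\begin{proof}
By a theorem of Novikov \cite[Section 10]{VKF}, no algorithm decides whether a finite complex is a PL $5$-sphere. Suppose that one of the two algorithms exists. Given a complex, first test whether it is a homology sphere over $\mathbb Q$, and reject it if it is not. Otherwise let $\Delta$ be its barycentric subdivision, and run two searches in parallel.

The first search looks for a common subdivision of $\Delta$ and the boundary of a simplex. The second goes through the spheres obtained from $\Delta$ by suspensions and edge subdivisions, looking for one whose vector is not that of a flag PL sphere. If $\Delta$ is a PL sphere, only the first search ends. If it is not, only the second ends, by Theorem \ref{main}. This contradicts Novikov's theorem.
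\end{proof}

\begin{remark}
The proof of Proposition \ref{fork} passes to subsequences, and gives no explicit bound for the dimension of our examples. We do not know the least dimension in which flag spheres and flag polytopes have different $f$-vectors.
\end{remark}

\end{document}
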